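\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\hocolim}{\mathop{\mathrm{hocolim}}}
\newcommand{\PH}{\Phi^H}
\newcommand{\Cech}{\check{C}}

\begin{document}
\title{Odd classes in equivariant complex bordism for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

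\begin{abstract}
We show that the evenness conjecture for homotopical equivariant complex
bordism is false for connected groups. More precisely, $MU^{U(n)}_*$ is not a
free $MU_*$-module on even generators when $n\geq 27$, and it contains
$3$-torsion in infinitely many odd degrees when $n\geq 54$. The same holds
for the other families of classical groups.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Overview}

\subsection{Preamble}
The coefficient ring $MU_*$ of complex bordism is polynomial on generators of
even degree, and most uses of $MU$ depend on this. For a compact Lie group
$G$, tom Dieck \cite{tD} constructed an equivariant Thom spectrum $MU_G$, which
has Thom isomorphisms for complex representations. Its coefficient ring
$MU^G_*=\pi^G_*(MU_G)$ is the \emph{homotopical equivariant bordism ring}. It
is an algebra over $MU_*$, and the first thing one would like to know is its
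structure as a module.

The unitary groups seem especially well placed. The ring $MU^*(BU(n))$ is a
power series ring on the Chern classes, and it is detected on the maximal torus.
Schwede \cite{SchwedeChern} has shown that the Chern classes lift to a regular
sequence in $MU^{U(n)}_*$ which generates the augmentation ideal. Nevertheless,
we will show that $MU^{U(n)}_*$ has torsion of odd degree when $n$ is large.
The torsion comes from finite subgroups of the Weyl group.

\subsection{The evenness conjecture}
When $G$ is abelian, $MU^G_*$ is a free $MU_*$-module on generators of even
degree, by work of L\"offler \cite{Loffler} and Comeza\~na \cite{Comezana}.
Hausmann \cite{Hausmann} has identified it with the universal ring for
$G$-equivariant formal group laws. The \emph{evenness conjecture} asserts that
$MU^G_*$ is free on even generators for every compact Lie group; see
\cite{Comezana, GM} and Uribe's survey \cite{Uribe}, which also treats the
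companion conjecture for geometric bordism.

Both conjectures are false for finite groups. The geometric one was disproved
by Samperton \cite{Samperton} and by \'Angel, Samperton, Segovia and Uribe
\cite{ASSU}. The homotopical one was disproved by S.~Kriz \cite{SKriz}, who
showed that $MU^P_*$ cannot be both flat and even when $P$ is a Sylow
$p$-subgroup of $GL_4(\F_p)$ and $p$ is odd. This rests on the discovery by
I.~Kriz \cite{Kriz}, extended by Kriz and Lee \cite{KL}, that the Morava
$K$-theory of $BP$ has classes of odd degree.

These examples do not pass directly to connected groups, since a non-trivial
finite group is never a quotient of a connected one. We know of no earlier
counterexample with $G$ connected.

\subsection{The main theorem}
Throughout, $p$ is an odd prime and $P$ is the group of upper unitriangular
$4\times 4$ matrices over $\F_p$.

\begin{thm}
\label{thm:main}
Let $G$ be a compact connected Lie group with Weyl group $W$.
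\begin{enumerate}[(i)]
\item If $W$ has a subgroup isomorphic to $P$, then $MU^G_*$ is not a flat
$MU_*$-module concentrated in even degrees.
\item If $W$ has a subgroup isomorphic to $P\times P$, then $MU^G_*$ has
elements of order $p$ in infinitely many odd degrees. Furthermore, its odd part
is not finitely generated over $MU_*$.
\end{enumerate}
\end{thm}

The group $P$ acts faithfully on the $p^3$ vectors in $\F_p^4$ with last
coordinate $1$. Thus $P$ embeds in the symmetric group $\Sigma_{p^3}$, and
$P\times P$ embeds in $\Sigma_{2p^3}$.

\begin{cor}
\label{cor:classical}
Let $G$ be one of $U(n)$, $SU(n)$, $Sp(n)$, $SO(2n)$, $SO(2n+1)$, or any compact
connected group with the same Weyl group. The evenness conjecture is false for
$G$ if $n\geq 27$. If $n\geq 2p^3$ then $MU^G_*$ has $p$-torsion of odd degree;
in particular it has $3$-torsion of odd degree if $n\geq 54$. \qed
\end{cor}

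\begin{remark}
We do not claim that these bounds are the best possible. For $27\leq n<54$ the
argument does not say whether it is flatness or evenness that fails. For
$n\geq 54$ both fail. We make no assertion about geometric bordism.
\end{remark}

\subsection{Consequences}
The odd classes escape the usual methods of detection. They restrict to zero on
every abelian subgroup, by \cite{Loffler, Comezana}. They map to zero in the
homotopy of the geometric fixed point spectrum of every subgroup, since this is
even \cite{tD}. For $G=U(n)$ they map to zero in $MU^*(BG)$. Accordingly these
maps, taken all together, are not injective on $MU^{U(n)}_*$ for $n\geq 54$. It
also follows that this ring is not generated by elements of even degree, so a
description like the one in \cite{Hausmann} cannot hold for it.

\subsection{Outline of strategy}
The link between finite and connected groups is the norm. For a finite group
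$Q$ and a spectrum $B$, this is a natural map
$$\nu: B_*(BQ)\lra B^{-*}(BQ),$$
recalled in Subsection \ref{subsec:norm}. There are two independent steps.

\begin{description}
\item[(1) Lifting (Sections \ref{sec:grading} and \ref{sec:lifting})]
A bordism class of $BQ$ with non-zero norm gives non-zero classes of the same
parity in $MU^G_*$, whenever $Q$ is a subgroup of the Weyl group. We first
multiply by Euler classes, so as to lift from the geometric fixed points of the
maximal torus, and then transfer up to $G$. The danger is that the transfer
might be zero. To prevent this we choose the Euler class so that it moves our
class into a summand of the fixed points whose stabilizer is exactly $Q$.

\item[(2) An odd norm (Sections \ref{sec:morava} and \ref{sec:odd})]
There is an odd class with non-zero norm for $Q=P\times P$. By duality, the
Morava $E$-cohomology of $B(P\times P)$ is the ring of self-maps of the
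$E$-module of cochains on $BP$. We construct a self-map of odd degree which
vanishes away from the closed point of the deformation ring, and any such class
is a norm.
\end{description}

The two steps have the following precise forms. The first applies to more
general subgroups than maximal tori.

\begin{thm}
\label{thm:lifting}
Let $H$ be a subgroup of a compact Lie group $G$ for which $W=N_G(H)/H$ is
finite. Suppose that $H$ has a non-trivial irreducible complex representation
whose isomorphism class has trivial stabilizer in $W$. Let $Q$ be a subgroup of
$W$, let $A$ be a finite spectrum, and suppose that $x\in (MU\sm A)_i(BQ)$ has
non-zero norm.

Then there are non-zero classes in $\pi^G_j(MU_G\sm A)$ for infinitely many
$j\equiv i \pmod 2$, which do not all lie in one finitely generated
$MU_*$-submodule. If $mx=0$ for an integer $m$, they may be chosen to be
annihilated by $m$.
\end{thm}

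\begin{thm}
\label{thm:oddnorm}
Let $\Gamma$ be a finite $p$-group for which $K(2)^*(B\Gamma)$ is non-zero in
some odd degree. Then the norm
$$\nu: MU_*(B(\Gamma\times\Gamma))\lra MU^{-*}(B(\Gamma\times\Gamma))$$
is non-zero in some odd degree. In particular, $MU^{\Gamma\times\Gamma}_*$ has
non-zero elements of odd degree.
\end{thm}

\subsection{Relationship to other results}
The closest earlier work is \cite{SKriz}, and the idea of using the group of
\cite{Kriz, KL} against the evenness conjecture is due to that paper. Its
argument goes through a completion theorem. Completion cannot help us, because
$MU^*(BU(n))$ is even. We go in the opposite direction, starting from homotopy
orbits, and the essential input is the vanishing of Tate cohomology for Morava
$K$-theory, due to Greenlees and Sadofsky \cite{GS}. Theorem \ref{thm:oddnorm}
also sharpens the finite counterexample, from the failure of `flat and even' to
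the existence of odd classes.

The decomposition of geometric fixed points by representation type, and their
description by inverting Euler classes, go back to tom Dieck \cite{tD}. We keep
track of the action of the Weyl group on the pieces. In Section
\ref{sec:morava} we use the character theories of Hopkins, Kuhn and Ravenel
\cite{HKR} and of Stapleton \cite{Stapleton}. Their use to compare evenness at
different heights follows Barthel and Stapleton \cite{BS}.

\subsection{Conventions}
Subgroups are closed, and $G$-spectra are indexed on a complete universe. We
work in homotopy categories. A non-equivariant spectrum is viewed as a
$G$-spectrum by inflation, without change of notation. The homology
$X^G_*(Z)=\pi^G_*(Z_+\sm X)$ of a $G$-space $Z$ is unreduced. A graded module is
\emph{even} if it is zero in odd degrees. We write $R(H)$ for the complex
representation ring of $H$, and $|V|$ for the complex dimension of $V$.

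\subsection{Organization of the paper}
Section \ref{sec:recall} recalls what we need about $MU_G$. Section
\ref{sec:grading} describes the grading on its geometric fixed points, and
Section \ref{sec:lifting} proves Theorem \ref{thm:lifting}. Section
\ref{sec:morava} collects facts about Morava $E$-theory, and Section
\ref{sec:odd} proves Theorem \ref{thm:oddnorm}. We deduce Theorem
\ref{thm:main} in Section \ref{sec:conclusion}.

\section{The bordism spectrum}
\label{sec:recall}
Everything in this section is standard, and may be found in \cite{tD, LMS, GM}.

\subsection{Thom spaces and Euler classes}
\label{subsec:thom}
Fix a complete complex $G$-universe $\cU$. For a complex representation $V$, let
$\Gr(V)$ be the Grassmannian of $|V|$-dimensional subspaces $\Pi$ of
$V\oplus\cU$, and let $T(V)$ be the Thom space of the tautological bundle. The
maps $\Pi\mapsto\Pi\oplus V'$ induce maps
$T(V)\sm S^{V'}\lra T(V\oplus V')$, and
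$$MU_G=\hocolim_V\, \Sigma^{-V}\Sigma^{\infty}T(V),$$
where $V$ runs through a cofinal sequence of representations. Direct sum of
subspaces, followed by an isometry $\cU\oplus\cU\lra\cU$, makes this a
commutative ring up to homotopy. Its restriction to a subgroup $N$ is $MU_N$.
There is a ring map $MU\lra MU_G$ which is a non-equivariant equivalence.

A complex representation $U$ of dimension $d$ may be embedded in $\cU$, where it
defines a fixed point of $\Gr(\C^d)$. The inclusion of the fibre over this point
is the Thom class, and the composite
$$S^0\lra S^U\lra T(\C^d)$$
is the Euler class $e(U)\in MU^G_{-2d}$. We have $e(U\oplus U')=e(U)e(U')$.

\subsection{The norm}
\label{subsec:norm}
Let $Q$ be a finite group and let $B$ be a spectrum. Taking $Q$-fixed points of
$EQ_+\sm B\lra B\lra F(EQ_+,B)$ gives the norm
$$\nu: B\sm BQ_+\lra F(BQ_+,B),$$
whose cofibre is the Tate spectrum $B^{tQ}$. It is natural in $B$, and it is a
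map of $E$-modules if $B$ is a module over a ring spectrum $E$.

The outer two terms are unchanged by non-equivariant equivalences. Hence for
$B=MU\sm A$ the norm factors as
\begin{equation}
\label{eqn:normfactors}
(MU\sm A)_*(BQ)=\pi^Q_*(EQ_+\sm MU_Q\sm A)\stackrel{\epsilon}\lra
\pi^Q_*(MU_Q\sm A)\lra (MU\sm A)^{-*}(BQ),
\end{equation}
where $\epsilon$ is induced by the projection $EQ\lra *$.

\subsection{Geometric fixed points}
\label{subsec:geometric}
Let $H$ be a normal subgroup of $N$, with quotient $Q$. The geometric fixed
point functor $\PH$ takes $N$-spectra to $Q$-spectra. It preserves smash
products and homotopy colimits, and $\PH\Sigma^{\infty}Z=\Sigma^{\infty}Z^H$.
By \cite[II.9]{LMS},
$$\pi^Q_*(\PH Y)=\varinjlim_{U^H=0}\pi^N_*(S^U\sm Y),$$
and we may restrict to complex representations $U$ since they are cofinal. We
write $\phi:\pi^N_*(Y)\lra\pi^Q_*(\PH Y)$ for the natural map. If $Y$ is an
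$MU_N$-module, the Thom isomorphism identifies the map induced by
$S^0\lra S^U$ with multiplication by $e(U)$. This gives the following.

\begin{lemma}
\label{lem:localization}
For an $MU_N$-module $Y$, the map $\phi$ is localization at the Euler classes
$e(U)$ of the complex representations $U$ of $N$ with $U^H=0$. \qed
\end{lemma}

\subsection{The Wirthm\"uller isomorphism}
\label{subsec:wirth}
Let $N$ be a subgroup of $G$, let $L$ be the tangent representation of $G/N$ at
the identity coset, and let $Z$ be an $N$-CW complex. The subspace $Z$ of
$G\times_NZ$ has an $N$-invariant neighbourhood $L\times Z$, so there is a
collapse map
$$c:(G\times_NZ)_+\lra S^L\sm Z_+ .$$
For any $G$-spectrum $X$, restriction to $N$ followed by $c$ is an isomorphism
$$X^G_*(G\times_NZ)\stackrel{\cong}\lra\pi^N_*(S^L\sm Z_+\sm X);$$
see \cite[II.6]{LMS} or \cite[Section 3.2]{SchwedeGlobal}. If $G$ is finite and
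$Z$ is a point, the inverse of this map followed by the projection $G/N\lra *$
is the transfer $\tr_N^G$.

\part{From the Weyl group to $G$}

\section{The grading on geometric fixed points}
\label{sec:grading}
In this section and the next, $H$ is a subgroup of $G$ for which $W=N_G(H)/H$ is
finite. The group $W$ acts on $R(H)$ by conjugation. We abbreviate the
$W$-spectrum $\PH MU_{N_G(H)}$ to $\PH MU$.

\subsection{The summands}
From Subsection \ref{subsec:thom} we have
$$\PH MU=\hocolim_V\,\Sigma^{-V^H}\Sigma^{\infty}T(V)^H,$$
where $V$ runs through representations of $N_G(H)$. A point of $\Gr(V)^H$ is an
$H$-invariant subspace $\Pi$, and $T(V)^H$ is the Thom space of the bundle over
$\Gr(V)^H$ with fibre $\Pi^H$. Define the \emph{type} of $\Pi$ to be
$$[\Pi]-[V]\in R(H).$$
The type is locally constant on $\Gr(V)^H$, and it is preserved by the structure
maps $\Pi\mapsto\Pi\oplus V'$. It is also $W$-equivariant, since $W$ fixes
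$[V]$.

For a subset $S$ of $R(H)$, let $T(V)^H_S$ be the wedge summand of $T(V)^H$
lying over the subspaces with type in $S$. If $S$ is invariant under a subgroup
$Q$ of $W$, we obtain a $Q$-spectrum
$$M_S=\hocolim_V\,\Sigma^{-V^H}\Sigma^{\infty}T(V)^H_S .$$
We write $M_\alpha$ when $S=\{\alpha\}$.

\begin{lemma}
\label{lem:grading}
Let $Q$ be a subgroup of $W$, with inverse image $N$ in $N_G(H)$.
\begin{enumerate}[(i)]
\item For any partition of $R(H)$ into $Q$-invariant subsets $S$, the
$Q$-spectrum $\PH MU$ is the wedge of the $M_S$.
\item If $Q$ is the stabilizer of $\alpha$, then
$M_{W\alpha}\simeq W_+\sm_QM_\alpha$.
\item The $W$-spectrum $MU_W$ is a retract of $M_0$.
\item Let $U$ be a complex representation of $N$ of dimension $d$ with $U^H=0$.
For any $Q$-spectrum $Y$, multiplication by $e(U)$ on $\pi^Q_*(\PH MU\sm Y)$
carries the summand $\pi^Q_*(M_0\sm Y)$ into the summand
$\pi^Q_*(M_{[U]-d}\sm Y)$.
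\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold for each space $T(V)^H$, compatibly with the structure
maps.

For Part (iii), form $MU_W$ using the complete $W$-universe $\cU^H$ and the
cofinal sequence of representations $V^H$. Write $V=V^H\oplus V_H$. If $\Pi_0$
is a subspace of $V^H\oplus\cU^H$ of dimension $|V^H|$, then $\Pi_0\oplus V_H$
is $H$-invariant of type $0$. Conversely, if $\Pi$ has type $0$ then $\Pi^H$ is
a subspace of $V^H\oplus\cU^H$ of dimension $|V^H|$. Both constructions are
$W$-equivariant, commute with the structure maps, and preserve the fibres of the
bundles. They therefore induce maps
$$MU_W\stackrel{\iota}\lra M_0\lra MU_W.$$
The composite is the identity because $(\Pi_0\oplus V_H)^H=\Pi_0$.

For Part (iv), the class $\phi(e(U))$ is represented by the map
$S^0\lra T(\C^d)^H$ picking out the subspace $U$, which has type $[U]-d$. The
product is induced by direct sum of subspaces, and this adds types.
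\end{proof}

\subsection{The transfer on a summand}
The transfer from a subgroup usually loses information. It does not do so on a
summand with the right stabilizer.

\begin{cor}
\label{cor:transfer}
Let $Q$ be the stabilizer of $\alpha\in R(H)$, and let $A$ be a spectrum. Then
$\tr_Q^W$ maps the summand $\pi^Q_*(M_\alpha\sm A)$ of $\pi^Q_*(\PH MU\sm A)$
isomorphically onto the summand $\pi^W_*(M_{W\alpha}\sm A)$ of
$\pi^W_*(\PH MU\sm A)$.
\end{cor}

\begin{proof}
On this summand the transfer is the composite
$$\pi^Q_*(M_\alpha\sm A)\cong\pi^W_*(W_+\sm_QM_\alpha\sm A)\lra
\pi^W_*(\PH MU\sm A),$$
where the first map is the Wirthm\"uller isomorphism and the second is induced
by the adjoint of the inclusion of $M_\alpha$. By Lemma \ref{lem:grading} (i)
and (ii), this adjoint is the inclusion of the wedge summand $M_{W\alpha}$.
\end{proof}

\section{Lifting classes}
\label{sec:lifting}
We now assume the hypotheses of Theorem \ref{thm:lifting}. Let $\chi$ be a
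non-trivial irreducible representation of $H$ with trivial stabilizer in $W$,
and let $N$ be the inverse image of $Q$ in $N_G(H)$.

\subsection{Choosing an Euler class}
Every subgroup of $W$ occurs as a stabilizer, and this can be arranged after any
given Euler class has been used.

\begin{lemma}
\label{lem:stabilizer}
Let $U_0$ be a complex representation of $N$ with $U_0^H=0$. For $s>|U_0|$, put
$$U_s=U_0\oplus(\ind_H^N\chi)^{\oplus s}\quad\text{and}\quad
\alpha_s=[U_s]-|U_s|\in R(H).$$
Then $U_s^H=0$, and the stabilizer of $\alpha_s$ in $W$ is $Q$. The elements
$\alpha_s$ lie in distinct $W$-orbits.
\end{lemma}

\begin{proof}
The restriction of $\ind_H^N\chi$ to $H$ is the sum of the distinct non-trivial
irreducibles $q\chi$ for $q\in Q$. Hence $U_s^H=0$, and the irreducibles
occurring in $U_s$ with multiplicity at least $s$ are exactly these $q\chi$. An
element $w$ fixing $\alpha_s$ therefore has $w\chi=q\chi$ for some $q\in Q$, so
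that $w=q$. Conversely $Q$ fixes $\alpha_s$, since $U_s$ is a representation of
$N$. Finally, the trivial representation has coefficient $-|U_s|$ in $\alpha_s$,
and this coefficient is constant on orbits.
\end{proof}

\subsection{A space with one orbit type}
View $EQ$ as an $N$-space through the quotient map, and consider the $G$-space
$$Z=G\times_NEQ.$$
Let $L$ be the tangent representation of $G/N$ at the identity coset.

\begin{lemma}
\label{lem:Z}
We have $L^H=0$ and $Z^H=W\times_QEQ$. On $H$-fixed points, the collapse map
$c:Z_+\lra S^L\sm EQ_+$ is the collapse map $(W\times_QEQ)_+\lra EQ_+$ for the
subgroup $Q$ of $W$.
\end{lemma}

\begin{proof}
Since $N/H$ is finite, $L$ is also the tangent representation of $G/H$. Thus
$L^H$ is the tangent space of $(G/H)^H=W$, which is zero.

The isotropy group of $[g,z]\in Z$ is $gHg^{-1}$. A conjugate of a compact Lie
group $H$ which contains $H$ is equal to it, so the point is fixed by $H$
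precisely when $g\in N_G(H)$. This identifies $Z^H$. Since $L^H=0$, the
neighbourhood $L\times EQ$ meets $Z^H$ in $EQ$, and the rest of $Z^H$ is sent to
the basepoint.
\end{proof}

Write $X=MU_G\sm A$, so that $\PH X=\PH MU\sm A$. Restriction to $N_G(H)$
followed by $\phi$ gives a natural map from $X^G_*(\cdot)$ to
$(\PH X)^W_*((\cdot)^H)$, which we also call $\phi$. By Lemma \ref{lem:Z} there
is a commutative diagram
\begin{equation}
\label{eqn:diagram}
\begin{array}{ccccc}
\pi^N_*(S^L\sm EQ_+\sm X)&\stackrel{\cong}\longleftarrow&X^G_*(Z)&\lra&\pi^G_*(X)\\[1ex]
{\scriptstyle\phi}\big\downarrow&&{\scriptstyle\phi}\big\downarrow&&
{\scriptstyle\phi}\big\downarrow\\[1ex]
\pi^Q_*(EQ_+\sm\PH X)&\stackrel{\cong}\longleftarrow&(\PH X)^W_*(W\times_QEQ)&\lra&
\pi^W_*(\PH X).
\end{array}
\end{equation}
The left hand horizontals are the Wirthm\"uller isomorphisms of Subsection
\ref{subsec:wirth}, and the right hand horizontals are induced by projection to
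a point. Since the projection of $W\times_QEQ$ factors through $W/Q$, the
composite from left to right along the bottom row is $\tr_Q^W\circ\epsilon$.

\subsection{The lifting theorem}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
View $x$ as an element of $\pi^Q_i(EQ_+\sm MU_Q\sm A)$. Its norm is non-zero, so
$\epsilon(x)\neq0$ by (\ref{eqn:normfactors}). Use the map $\iota$ of Lemma
\ref{lem:grading} (iii) to define
$$y=\iota_*(x)\in\pi^Q_i(EQ_+\sm\PH X).$$
Since $\iota$ is the inclusion of a retract, $\epsilon(y)$ is a non-zero element
of the summand $\pi^Q_i(M_0\sm A)$.

By Lemma \ref{lem:localization}, the left hand vertical in (\ref{eqn:diagram})
is a localization at Euler classes. There are therefore a representation $U_0$
of $N$ with $U_0^H=0$ and a class $z_0\in\pi^N_*(S^L\sm EQ_+\sm X)$ with
$\phi(z_0)=e(U_0)y$. If $mx=0$ then $mz_0$ is annihilated by one of the inverted
Euler classes, so by enlarging $U_0$ we may suppose that $mz_0=0$.

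Take $U_s$ and $\alpha_s$ as in Lemma \ref{lem:stabilizer}, and put
$z_s=e(\ind_H^N\chi)^sz_0$. Thus $z_s$ has degree $i-2|U_s|$, and
$\phi(z_s)=e(U_s)y$. Let $\zeta_s\in\pi^G_*(X)$ be the image of $z_s$ along the
top row of (\ref{eqn:diagram}). The diagram shows that
$$\phi(\zeta_s)=\tr_Q^W\big(e(U_s)\,\epsilon(y)\big).$$
The class $e(U_s)\epsilon(y)$ is non-zero, because $e(U_s)$ acts invertibly on
$\pi^Q_*(\PH X)$. It lies in $\pi^Q_*(M_{\alpha_s}\sm A)$ by Lemma
\ref{lem:grading} (iv). The stabilizer of $\alpha_s$ is $Q$, so Corollary
\ref{cor:transfer} shows that $\phi(\zeta_s)$ is a non-zero element of
$\pi^W_*(M_{W\alpha_s}\sm A)$.

The classes $\zeta_s$ are therefore non-zero. Their degrees are distinct and
congruent to $i$ modulo $2$, and $m\zeta_s=0$ if $mx=0$. Finally,
$\pi^W_*(\PH X)$ is the direct sum of the $MU_*$-modules
$\pi^W_*(M_{W\alpha}\sm A)$, and a finitely generated submodule lies in finitely
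many of them. Since the orbits $W\alpha_s$ are distinct, no such submodule
contains all the $\phi(\zeta_s)$.
\end{proof}

\begin{example} {\em (The unitary group.)}
For $G=U(n)$ take $H$ to be the diagonal torus, so that $W=\Sigma_n$ and $N$ is
the wreath product $S^1\wr Q$. We may take
$\chi(t_1,\ldots,t_n)=t_1t_2^2\cdots t_n^n$. The class $\zeta_s$ is then a
transfer from $S^1\wr Q$, and it is detected on the fixed points of the torus
only when the action of $\Sigma_n$ is remembered.
\end{example}

\part{Finite groups}

\section{Morava $E$-theory of classifying spaces}
\label{sec:morava}

\subsection{The coefficients}
Let $E$ be Morava $E$-theory of height $2$ at $p$. It is a commutative ring
spectrum with $E_*=R[u^{\pm1}]$, where $u$ has degree $2$ and
$R=\mathbb{W}(\F_{p^2})[[u_1]]$. The ring $R$ is a complete regular local ring
of dimension $2$, with maximal ideal $\mathfrak{m}=(p,u_1)$. Tensor products and
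function objects of $E$-modules are derived, and we use the universal
coefficient spectral sequence of \cite[IV.4]{EKMM}.

Put $K=E/(p,u_1)$, which is a finite wedge of even suspensions of $K(2)$. Since
$p$ is odd, there is a finite spectrum $V(1)$ with
$MU_*(V(1))=MU_*/(p,v_1)$ \cite{Smith}, and $E\sm V(1)\simeq K$.

\begin{lemma}
\label{lem:landweber}
Let $Q$ be a finite group and let $A$ be a finite spectrum. If the norm for
$E\sm A$ is non-zero in some odd degree, then so is the norm for $MU\sm A$.
\end{lemma}

\begin{proof}
By Landweber exactness, $(E\sm A)_*(BQ)=E_*\otimes_{MU_*}(MU\sm A)_*(BQ)$. Since
$E_*$ is even, the odd part is generated over $E_*$ by the image of the odd part
of $(MU\sm A)_*(BQ)$. The norm is natural and $E_*$-linear.
\end{proof}

\subsection{Away from the closed point}
For an $E$-module $Y$, let $\Cech Y$ be the homotopy pullback of
$$Y[1/p]\lra Y[1/pu_1]\longleftarrow Y[1/u_1].$$
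The fibre of $Y\lra\Cech Y$ is a homotopy colimit of the modules
$\Sigma^{-2}Y/(p^a,u_1^b)$. In particular, $Y\simeq\Cech Y$ if
$K\otimes_EY\simeq0$.

The theorem of Greenlees and Sadofsky \cite{GS} states that $K(n)^{tQ}\simeq0$
for every finite group $Q$. Since $K$ is a finite $E$-module, it follows that
\begin{equation}
\label{eqn:tate}
K\otimes_EE^{tQ}\simeq K^{tQ}\simeq0.
\end{equation}

\begin{lemma}
\label{lem:isnorm}
A class in $\pi_*F(BQ_+,E)$ which maps to zero in $\pi_*\Cech F(BQ_+,E)$ is in
the image of the norm.
\end{lemma}

\begin{proof}
By (\ref{eqn:tate}) we have $E^{tQ}\simeq\Cech E^{tQ}$. The map from $F(BQ_+,E)$
to the cofibre of the norm therefore factors through $\Cech F(BQ_+,E)$.
\end{proof}

Call a map of $E$-modules \emph{locally null} if it becomes null after inverting
$p$, and also after inverting $u_1$.

\begin{lemma}
\label{lem:twosteps}
If $a:Y\lra Y'$ and $b:Y'\lra Y''$ are locally null, then the composite of $ba$
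with $Y''\lra\Cech Y''$ is null.
\end{lemma}

\begin{proof}
There is a fibre sequence
$$\Sigma^{-1}Y''[1/pu_1]\lra\Cech Y''\lra Y''[1/p]\times Y''[1/u_1].$$
Since $b$ is locally null, the map $Y'\lra\Cech Y''$ lifts to the left hand
term. The element $p$ acts invertibly on that term, so the composite of the lift
with $a$ factors through $a[1/p]$, which is null.
\end{proof}

\subsection{The module of cochains}
Let $\Gamma$ be a finite $p$-group, and put $D=F(B\Gamma_+,E)$. The module
$\pi_*D$ is finitely generated over $E_*$, because $K(2)^*(B\Gamma)$ is finite
dimensional \cite{Ravenel, HS}. As $R$ is regular, $D$ is a finite $E$-module.
The following duality is well known \cite{Strickland}.

\begin{lemma}
\label{lem:duality}
There are equivalences of $E$-modules
$$\Hom_E(D,E)\simeq D\quad\text{and}\quad
\Hom_E(D,D)\simeq F(B(\Gamma\times\Gamma)_+,E).$$
\end{lemma}

\begin{proof}
The module $E$ is the homotopy inverse limit of the modules $E/(p^a,u_1^b)$, so
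(\ref{eqn:tate}) shows that $\Hom_E(E^{t\Gamma},E)\simeq0$. The dual of the norm
is thus an equivalence from $\Hom_E(D,E)$ to $\Hom_E(E\sm B\Gamma_+,E)=D$. Since
$D$ is a finite module,
$$\Hom_E(D,D)\simeq D\otimes_ED\simeq F(B\Gamma_+,D)=
F(B(\Gamma\times\Gamma)_+,E).\qedhere$$
\end{proof}

\begin{lemma}
\label{lem:locallyfree}
The localization of $\pi_*D$ at any prime of $R$ other than $\mathfrak{m}$ is
even and free.
\end{lemma}

\begin{proof}
By \cite[Theorem C]{HKR}, the module $p^{-1}E^*(B\Gamma)$ becomes free on
generators of degree $0$ after a faithfully flat extension of $p^{-1}E^*$. This
deals with the primes not containing $p$.

The remaining prime is $(p)$. Put $E'=L_{K(1)}E$, so that $E'_0$ is the
completion of the discrete valuation ring $R_{(p)}$. The main theorem of
\cite{Stapleton} (see also \cite{BS}) provides a faithfully flat $E'_0$-algebra
$C_1$ and an isomorphism
$$C_1\otimes_RE^*(B\Gamma)\cong\prod_{[g]}C_1\otimes_{E'_0}(E')^*(BC_\Gamma(g)),$$
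where the product is over conjugacy classes in $\Gamma$ and $C_\Gamma(g)$ is the
centralizer.

For every finite group $\Delta$, the group $K(1)^*(B\Delta)$ is even
\cite{Kuhn}. Since $E'/p$ is a wedge of even suspensions of $K(1)$, it follows
that $(E'/p)^*(B\Delta)$ is even. Hence $p$ is injective on the even part of
$(E')^*(B\Delta)$ and surjective on the odd part, and the odd part vanishes by
$p$-completeness. By faithful flatness, $E^*(B\Gamma)_{(p)}$ is even and has no
$p$-torsion. It is finitely generated, and therefore free.
\end{proof}

\section{An odd class in the image of the norm}
\label{sec:odd}
In this section we suppose that $K(2)^*(B\Gamma)$ is not even.

\subsection{A summand of finite length}
A graded $E_*$-module amounts to a pair of $R$-modules, in degrees $0$ and $1$,
and we use `finite length' in this sense.

\begin{lemma}
\label{lem:summand}
The $E_*$-module $\pi_*D$ has a non-zero direct summand $T$ of finite length
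which is concentrated in degrees of one parity.
\end{lemma}

\begin{proof}
The odd part of $\pi_*D$ has finite length by Lemma \ref{lem:locallyfree}. If it
is non-zero, we take it for $T$.

Suppose then that $\pi_*D$ is even, and put $J=\pi_0D$. The spectral sequence
$$\Ext^{s,*}_{E_*}(\pi_*D,E_*)\Rightarrow\pi_*\Hom_E(D,E)$$
is concentrated in $0\leq s\leq2$, so the line $s=1$ neither supports nor
receives differentials. It contributes to odd degrees, and the abutment is even
by Lemma \ref{lem:duality}. Hence $\Ext^1_R(J,R)=0$.

Let $J_0$ be the torsion submodule of $J$, which has finite length by Lemma
\ref{lem:locallyfree}. Since $\Hom_R(J_0,R)=0$, the group $\Ext^1_R(J/J_0,R)$
embeds in $\Ext^1_R(J,R)$, so it vanishes. The torsion-free module $J/J_0$ has
projective dimension at most $1$, and it is therefore free. Thus $J_0$ is a
summand of $J$. If $J_0$ were zero, $D$ would be free on even generators, and
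$K^*(B\Gamma)=\pi_{-*}(K\otimes_ED)$ would be even. So we may take
$T=J_0[u^{\pm1}]$.
\end{proof}

\subsection{A self-map of odd degree}

\begin{prop}
\label{prop:selfmap}
There is an essential map $f:D\lra\Sigma D$ which is a composite of two locally
null maps.
\end{prop}

\begin{proof}
Write $\pi_*D=T\oplus T'$ with $T$ as in Lemma \ref{lem:summand}. Choose a
finitely generated free $E$-module $F=F_T\vee F_{T'}$ and a map $F\lra D$ taking
$\pi_*F_T$ onto $T$ and $\pi_*F_{T'}$ onto $T'$. Form the cofibre sequence
$$D_1\lra F\lra D\stackrel{a}\lra\Sigma D_1 .$$
Then $a$ is zero on homotopy groups, and $\pi_*D_1=\Omega\oplus\Omega'$, where
$\Omega$ and $\Omega'$ are the kernels of the two surjections.

View $T$ as a non-zero $R$-module of finite length. The ranks in a finite free
resolution of $T$ have alternating sum zero, so that
$$\mathrm{length}\,\Ext^1_R(T,T)=\mathrm{length}\,\Hom_R(T,T)+
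\mathrm{length}\,\Ext^2_R(T,T)>0.$$
There is therefore a homomorphism $\Omega\lra T$ of degree $0$ which does not
extend to $\pi_*F_T$. Extend it by zero on $\Omega'$, and include $T$ in
$\pi_*D$, to obtain $\beta:\pi_*D_1\lra\pi_*D$. The module $\pi_*D_1$ has
projective dimension at most $1$, so $\beta$ is induced by a map
$b:D_1\lra D$ of $E$-modules.Put $f=\Sigma b\circ a$. If $f$ were null then $b$ would extend over $F$.
Restricting the extension to $\pi_*F_T$ and projecting to $T$ would contradict
the choice of $\beta$. Hence $f$ is essential.

Now let $t$ be $p$ or $u_1$. By Lemma \ref{lem:locallyfree} the module
$\pi_*D[1/t]$ is projective over $E_*[1/t]$, and hence so is $\pi_*D_1[1/t]$. A
map out of a module with projective homotopy is null as soon as it is zero on
homotopy groups. This applies to $a[1/t]$, and it applies to $b[1/t]$ because
$T[1/t]=0$. Thus $a$ and $\Sigma b$ are locally null.
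\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oddnorm}]
Put $Q=\Gamma\times\Gamma$. By Lemma \ref{lem:duality}, the map $f$ is a
non-zero element of
$$\pi_{-1}\Hom_E(D,D)\cong\pi_{-1}F(BQ_+,E).$$
Since $D$ is a finite module, $\Cech\Hom_E(D,D)\simeq\Hom_E(D,\Cech D)$, and $f$
maps to zero there by Lemma \ref{lem:twosteps}. By Lemma \ref{lem:isnorm} it is
in the image of the norm for $E$. Lemma \ref{lem:landweber} with $A=S^0$ now
shows that the norm for $MU$ is non-zero in some odd degree. This norm factors
through $MU^Q_*$ by (\ref{eqn:normfactors}).
\end{proof}

\section{Connected groups}
\label{sec:conclusion}
The last ingredient is the calculation mentioned in the introduction.

\begin{thm}[{\cite{Kriz} for $p=3$, \cite{KL} for all odd $p$}]
\label{thm:kriz}
For the Sylow $p$-subgroup $P$ of $GL_4(\F_p)$, the group $K(2)^*(BP)$ is
non-zero in some odd degree. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
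Let $H$ be a maximal torus of $G$. The finite group $W$ is non-trivial and acts
faithfully on the lattice of characters of $H$. The characters fixed by a given
$w\neq1$ form a sublattice of smaller rank, so there is a character with trivial
stabilizer, and it is necessarily non-trivial. Hence Theorem \ref{thm:lifting}
applies to every subgroup $Q$ of $W$.

For Part (i), take $Q=P$ and $A=V(1)$. By (\ref{eqn:tate}), the norm for
$E\sm V(1)\simeq K$ is an isomorphism. By Theorem \ref{thm:kriz} it is non-zero
in some odd degree, and by Lemma \ref{lem:landweber} so is the norm for
$MU\sm V(1)$. Theorem \ref{thm:lifting} shows that $\pi^G_*(MU_G\sm V(1))$ is
not even.

On the other hand, if $MU^G_*$ is flat over $MU_*$, then
$$MU^G_*\otimes_{MU_*}MU_*(A)\lra\pi^G_*(MU_G\sm A)$$
is a map of homology theories in the finite spectrum $A$. It is an isomorphism
for $A=S^0$, and hence for $A=V(1)$. Since $MU_*(V(1))$ is even, $MU^G_*$ cannot
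then be even.

For Part (ii), take $Q=P\times P$ and $A=S^0$. Theorems \ref{thm:oddnorm} and
\ref{thm:kriz} give a class $x\in MU_*(BQ)$ of odd degree with non-zero norm.
This class lies in the reduced bordism of the classifying space of a finite
$p$-group, so its order is a power of $p$. Theorem \ref{thm:lifting} gives
non-zero classes of $p$-power order in infinitely many odd degrees of $MU^G_*$,
and each has a multiple of order $p$. These classes lie in no finitely generated
submodule, so the odd part of $MU^G_*$ is not finitely generated over $MU_*$.
\end{proof}

\end{document}
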